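\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Self-guided beams with prescribed wavefront dislocations in nonlinear geometric optics.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the transverse equations of the high frequency model of Moro and Konopelchenko for an arbitrary elliptic intensity law. We prove that self-guided beams with finitely many point dislocations exist if and only if the refractive index is an unbounded function of the intensity. In that case the beams are classified as rational functions are classified by partial fractions. Each dislocation has a finite order and a finite principal part. Positions, orders and principal parts can be assigned freely, and they determine exactly one beam. No growth condition and no uniform ellipticity are assumed. For Kerr-type media the result is a Mittag-Leffler theorem, with uniqueness, for planar $p$-harmonic functions with finitely many poles of arbitrary order.
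\end{abstract}

\section{Introduction.}

Geometric optics describes a monochromatic wave by its phase and its intensity $I$. In a nonlinear medium the two are coupled through the dielectric function $\varepsilon(I)$. For a beam with phase $k_0x_3+S(x,y)$, the eikonal equation and the conservation of the Poynting vector read
\begin{equation}\label{system}
S_x^2+S_y^2=4u(I),\qquad \nabla\cdot(I\nabla S)=0 ,
\end{equation}
where $4u=\varepsilon-k_0^2$. The function $u(I)$ is called the \emph{intensity law}. Standard examples are the Kerr-type law $u=I^\gamma$, $\gamma>0$, and the logarithmic law $u=\log(1+I/I_{*})$.

Moro and Konopelchenko \cite{MK,KM} obtained (\ref{system}) as the leading order of their model of nonlocal Cole-Cole media. One of their main conclusions is that a general elliptic law supports \emph{self-guided} beams, whose rays become parallel to the axis far away from it, and that such beams carry wavefront dislocations. Their argument uses a quasiconformal mapping with a pole, and their explicit example is the helicoid $S=d\arg(x+iy)$. They left the description of the dislocations as an open problem.

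More is known for Kerr-type laws, where (\ref{system}) is the $p$-Laplace equation with $p=2+2/\gamma$. Homogeneous singular solutions were found in \cite{Ar,KV}. Manfredi \cite{Ma91} and Janfalk \cite{Ja} obtained the local expansion at an isolated singularity by the hodograph method. Kichenassamy \cite{Ki} solved the global problem with finitely many Dirac sources. Through the stream function, this gives Kerr-type beams with several simple vortices. Other global results, such as \cite{HL}, also concern singularities modelled on a fundamental solution. We know of no existence and uniqueness theorem for prescribed poles of higher order, even for the $p$-Laplace equation. Near such a pole the phase is unbounded both above and below.

Here we solve the local and the global problem for every elliptic law. We attach to a dislocation of order $m$ a principal part made of $2m-1$ real numbers. If $u$ is unbounded, every finite configuration of points and principal parts belongs to exactly one self-guided beam. If $u$ is bounded, there is no nontrivial beam. The theorem covers the logarithmic law, whose ellipticity ratio blows up at each dislocation. It also covers the case $u(0)>0$, in which the intensity vanishes outside a disk.

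Section 2 fixes the setting and gives two general estimates. Section 3 classifies the dislocations. The main theorem is stated and proved in Section 4, and its scope is discussed in Section 5.

\section{Transverse equations.}

\subsection{Intensity laws and beams.}

We identify plane vectors with complex numbers and write $z=x+iy$ and $\nabla S=te^{i\theta}$. An \emph{elliptic law} is a continuous function $u:[0,\infty)\to[0,\infty)$ which is smooth, with $u'>0$, for $I>0$. Put
\[
u_0=u(0),\qquad u_\infty=\sup u,\qquad t_0=2\sqrt{u_0}.
\]
The eikonal equation defines $I=I(t)$ for $t_0\le t<2\sqrt{u_\infty}$. We set $I(t)=0$ for $t\le t_0$ and study the equation
\begin{equation}\label{eq}
\nabla\cdot A(\nabla S)=0,\qquad A(q)=I(|q|)\,q .
\end{equation}
For $u_0=0$ this is exactly (\ref{system}). For $u_0>0$ it is (\ref{system}) on the lit set $\{I>0\}$. On the dark set there is no field, and $S$ is an auxiliary continuation of the phase with slope at most $t_0$.

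Let $\nu$ and $\sigma$ be the directions along and across $\nabla S$. For $t>t_0$, equation (\ref{eq}) becomes
\begin{equation}\label{nondiv}
\kappa(t)S_{\nu\nu}+S_{\sigma\sigma}=0,\qquad \kappa=1+\frac{tI'(t)}{I(t)}\ge 1 .
\end{equation}
The discriminant used in \cite{MK} equals $4\kappa$, so ellipticity means that $tI$ increases with $t$. A decreasing law cannot have this property down to $I=0$. This is why we take $u'>0$.

A \emph{phase} is a locally Lipschitz, possibly multivalued function $S$ whose gradient is single-valued and whose intensity $I(|\nabla S|)$ is locally bounded. Let $Z$ be a finite subset of a domain $\Omega$. A phase on $\Omega\setminus Z$ is a \emph{solution} if
\begin{equation}\label{weak}
\int A(\nabla S)\cdot\nabla\eta=0
\end{equation}
for every Lipschitz $\eta$ which has compact support in $\Omega$ and is constant near each point of $Z$. Thus the points of $Z$ neither emit nor absorb energy.

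A point $z_j\in Z$ is a \emph{dislocation} if $|\nabla S|\to\infty$ as $z\to z_j$. Its \emph{charge} is $d_j=\frac1{2\pi}\oint dS$, the integral being taken around $z_j$. A \emph{self-guided beam} is a solution on $\C\setminus Z$ such that all points of $Z$ are dislocations and
\begin{equation}\label{decay}
|\nabla S|=O(1/|z|),\qquad z\to\infty .
\end{equation}
Section 4.2 shows that for the usual laws the weaker condition $\nabla S\to0$ gives the same beams. Two beams are regarded as equal if they have the same intensity, and the same gradient on the lit set.

We use two known facts.

(F1) Let $F\ge0$ be convex, and $C^2$ with positive definite Hessian outside a closed disk $D$ centered at the origin. If $f$ is a locally Lipschitz local minimizer of $\int F(\nabla f)$, then $H(\nabla f)$ is continuous for every continuous $H$ that vanishes on $D$ (\cite{CF}, extending \cite{SV}). Take $\nabla F=A$ and disks of radius larger than $t_0$. It follows that a solution has continuous $I$ and $A(\nabla S)$ off $Z$. By Schauder theory it is smooth on the lit set.

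(F2) Let $f$ be a smooth nonaffine solution of $\sum a_{ij}f_{ij}=0$ in a plane domain, with a smooth positive definite matrix $a_{ij}$. Then $\overline{\nabla f}$ is locally quasiregular. In particular $\nabla f$ is open and discrete, and all its local degrees are negative. The degree is $-1$ exactly where the Hessian is nonsingular \cite{AIM,HW}.

\subsection{Two estimates.}

The first estimate does not depend on the law. Its starting point (\ref{det}) was used by Koch, Zhang and Zhou \cite{KZZ} for the infinity Laplacian.

\begin{lemma}\label{L1}
Let $I(|q|)$ be a smooth positive function of $q$, nondecreasing in $|q|$. Every smooth solution of {\rm(\ref{eq})} in the disk $B_r=\{|z|<r\}$ satisfies
\[
|\nabla S(0)|\le C r^{-1}\osc_{B_r}S ,
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
By (\ref{nondiv}) and direct differentiation, $J=-\det D^2S$ satisfies almost everywhere
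\begin{equation}\label{det}
|\nabla t|^2\le J,\qquad 2J=(S_x^2)_{yy}+(S_y^2)_{xx}-2(S_xS_y)_{xy}.
\end{equation}
Indeed $J=\kappa S_{\nu\nu}^2+S_{\nu\sigma}^2$ where $t>0$. For a solution in $B_2$, integration against a cutoff gives $\|\nabla t\|_{L^2(B_1)}\le C\sup_{B_2}t$.

The function $S$ and its directional derivatives obey the maximum principle, and hence so does $t$. The function $M(\rho)=\max_{|z|=\rho}S$ is Lipschitz and nondecreasing. Where it is differentiable, $M'(\rho)$ is the value of $t$ at a maximum point. Therefore
\[
t(0)\le\max_{|z|=\rho}t\le M'(\rho)+\oint_{|z|=\rho}|\nabla t|\,ds .
\]
Integrating against $d\rho/\rho$ over $(e^{-\ell},1)$, we get
\[
\ell\,t(0)\le e^{\ell}\osc_{B_2}S+C\sqrt\ell\,\sup_{B_2}t .
\]
Fix $\ell$ large. The equation is invariant under $S\mapsto S(z_0+\rho z)/\rho$, so on every disk $B$ of center $z_0$ and radius $\rho$ we have
\[
t(z_0)\le C\rho^{-1}\osc_BS+\tfrac14\sup_Bt .
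\]
After decreasing $r$ slightly, $\Lambda=\sup_{B_r}(r-|z|)t(z)$ is finite. The choice $\rho=(r-|z_0|)/2$ gives $\Lambda\le2C\osc_{B_r}S+\Lambda/2$, and the claim follows.
\end{proof}

The second estimate rests on the inequality
\begin{equation}\label{mono}
\E(q,\tilde q):=(A(q)-A(\tilde q))\cdot(q-\tilde q)\ge\tfrac12\big(I(|q|)+I(|\tilde q|)\big)|q-\tilde q|^2 .
\end{equation}
The two sides differ by $\frac12(I(|q|)-I(|\tilde q|))(|q|^2-|\tilde q|^2)\ge0$.

\begin{lemma}\label{L2}
{\rm(a)} Let $S,\tilde S$ be solutions on $\C\setminus Z$ satisfying {\rm(\ref{decay})}. Suppose that $S-\tilde S$ is single-valued and has a finite limit at each point of $Z$. Then $S$ and $\tilde S$ have the same intensity, and the same gradient on the lit set.

{\rm(b)} Near a dislocation, a solution cannot be single-valued with a finite limit.
\end{lemma}

\begin{proof}
Let $v=S-\tilde S$ be a difference of solutions on $\Omega\setminus Z$ which extends continuously to $\Omega$. Let $f$ be Lipschitz and nondecreasing, and let $\eta\ge0$ be a test function. Then
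\begin{equation}\label{ident}
\int\eta f'(v)\,\E(\nabla S,\nabla\tilde S)=-\int f(v)\big(A(\nabla S)-A(\nabla\tilde S)\big)\cdot\nabla\eta .
\end{equation}
Indeed, if $f$ is constant near each value $v(z_j)$, then $\eta f(v)$ is a test function and (\ref{ident}) follows from (\ref{weak}). In general, set $f'$ equal to zero within distance $\epsilon$ of these values and let $\epsilon\to0$. The left side converges monotonically to the required limit, since $\nabla v=0$ almost everywhere on a level set of $v$.

(a) Take $\eta=1$ on $B_r$, $\eta=0$ outside $B_{2r}$, $|\nabla\eta|\le1/r$, and $f(v)=v-v(r)$. By (\ref{decay}), $f(v)$ is bounded on the ring, uniformly in $r$. The right side of (\ref{ident}) is then $O(I(C/r))$, which tends to zero. Hence $\E=0$ almost everywhere, and (\ref{mono}) gives the claim.

(b) Suppose the contrary. Work in a small disk around the dislocation in which $I>0$, with a radial cutoff $\eta$ equal to $1$ near the center. For small $h$, the function $v=S(\cdot+h)-S$ is continuous, and $|v|\le L|h|$ on the support of $\nabla\eta$, with $L$ independent of $h$. For $f(v)=(v-L|h|)_+$ the right side of (\ref{ident}) vanishes. By (\ref{mono}), $f(v)$ is constant on $\{\eta>0\}$, and so it is zero there. Thus $S$ is Lipschitz, a contradiction.
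\end{proof}

\section{Wavefront dislocations.}

In this section $u_\infty=\infty$ and the dislocation is at $z=0$.

\subsection{The hodograph equation.}

We use the classical hodograph method of gas dynamics \cite{Be}. Where $q=\nabla S=te^{i\theta}$ is a local coordinate, put $\Phi=q\cdot z-S$, so that $z=\nabla_q\Phi$. A dot will denote $t\,\partial_t$. Then
\begin{equation}\label{legendre}
z=\frac{e^{i\theta}}{t}\big(\dot\Phi+i\Phi_\theta\big),\qquad S=\dot\Phi-\Phi ,
\end{equation}
and (\ref{nondiv}) turns into the linear equation
\begin{equation}\label{hodo}
\ddot\Phi+(\kappa-1)\dot\Phi+\kappa\Phi_{\theta\theta}=0 .
\end{equation}
In the Cartesian variable $q$ this equation has the form required in (F2). The flux of $A(\nabla S)$ through a closed curve $t=\mathrm{const}$, $0\le\theta\le2\pi m$, is
\begin{equation}\label{flux}
tI\int_0^{2\pi m}\operatorname{Im}(e^{-i\theta}z_\theta)\,d\theta=I\int_0^{2\pi m}\dot\Phi\,d\theta .
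\end{equation}
A separated solution $f(t)e^{in\theta}$, with real $n>0$, obeys
\begin{equation}\label{ode}
\ddot f+(\kappa-1)\dot f=\kappa n^2f,\qquad\text{that is,}\qquad (I\dot f)^{\textstyle\cdot}=\kappa In^2f .
\end{equation}
Fix $t_1>t_0$. Let $R_n$ be the solution with $R_n(t_1)=1$ and $\dot R_n(t_1)=n$, and put $\lambda_n=\dot R_n/R_n$. The next lemma replaces the explicit powers that are available when $\kappa$ is constant.

\begin{lemma}\label{L3}
{\rm(a)} For $t\ge t_1$, $\lambda_n$ lies between $n$ and $n^2$. If $n>n'>0$, then $\lambda_n-\lambda_{n'}\ge\delta$ for $t\ge t_1$, where $\delta>0$ depends only on $n$ and $n'$.

{\rm(b)} Equation {\rm(\ref{ode})} has a solution $Q_n>0$ on $(t_0,\infty)$ with $P_n:=-\dot Q_n\ge0$. The function $t^n(P_n+nQ_n)$ is nonincreasing.
\end{lemma}

\begin{proof}
(a) The function $\lambda=\lambda_n$ solves
\begin{equation}\label{riccati}
\dot\lambda=\lambda-\lambda^2+\kappa(n^2-\lambda).
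\end{equation}
The right side equals $(\kappa-1)(n^2-n)$ at $\lambda=n$ and $n^2(1-n^2)$ at $\lambda=n^2$. So the closed interval with these ends is invariant. Put $Y=1+2\max(n,n^2)$ and $g=\lambda_n-\lambda_{n'}$. As long as $g\ge0$,
\[
\dot g=(1-\kappa-\lambda_n-\lambda_{n'})g+\kappa(n^2-n'^2)\ge\kappa\,(n^2-n'^2-Yg).
\]
Initially $g=n-n'\ge\delta:=(n^2-n'^2)/Y$, and so this bound persists.

(b) By the second form of (\ref{ode}), a solution with $f(T)=0>\dot f(T)$ is positive and decreasing on $(t_0,T)$. Normalize it by $f^2+\dot f^2=1$ at $t_1$, and let $T\to\infty$ along a subsequence. The limit is $Q_n$. Finally,
\[
(P_n+nQ_n)^{\textstyle\cdot}=-(\kappa-1)P_n-\kappa n^2Q_n-nP_n\le-n(P_n+nQ_n).\qedhere
\]
\end{proof}

\subsection{Principal parts.}

\begin{lemma}\label{L4}
Let $S$ have a dislocation of charge $d$ at the origin. There is an integer $m\ge1$ such that $t$ and $\theta\bmod2\pi m$ are smooth coordinates near the dislocation, and
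\begin{equation}\label{expansion}
\Phi=c_0-\frac dm\,\theta+\sum_{k=1}^{m-1}R_{k/m}(t)\re\big(c_ke^{ik\theta/m}\big)+E .
\end{equation}
Here $E$ is $2\pi m$-periodic with zero mean in $\theta$, and $|E|+|\dot E|+|E_\theta|=O(t^{-1/m})$. Moreover,
\begin{equation}\label{adm}
d\ne0\ \text{ if }m=1,\qquad c_{m-1}\ne0\ \text{ if }m\ge2 .
\end{equation}
\end{lemma}

\begin{proof}
By (F1) and (F2), $\nabla S$ is smooth, open and discrete near the origin, and it extends continuously by $0\mapsto\infty$. By Sto\"\i low's theorem it is topologically equivalent to $\bar z^{-m}$ for some $m\ge1$. So it maps a punctured neighborhood onto the exterior of a disk as an unbranched $m$-sheeted covering. By (F2) it is a local diffeomorphism there. For large $t$, the curve $\theta\mapsto z(t,\theta)$, $0\le\theta\le2\pi m$, has winding number $1$ about the origin.

The function $\Phi+d\,\theta/m$ is $2\pi m$-periodic. Its mean is constant, because the flux (\ref{flux}) vanishes. Its Fourier coefficient of frequency $n=k/m>0$ is a combination of $R_n$ and $Q_n$. This coefficient is $o(t)$, since $z\to0$. For $n\ge1$ we have $R_n\ge t/t_1$, so $R_n$ is absent. We obtain (\ref{expansion}) with $E=\sum_n Q_n\re(b_ne^{in\theta})$. At a fixed large $t$, the series $\sum|b_n|(P_n+nQ_n)$ converges because $\Phi$ is smooth. Lemma \ref{L3}(b) now gives the bound on $E$.

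Suppose that some $c_k$ with $k\ge1$ is nonzero, and take the largest such $k$. Write $c_k=ce^{i\beta}$ with $c>0$, and put $n=k/m$ and $\chi=n\theta+\beta$. By Lemma \ref{L3}(a) this term dominates, so that uniformly in $\theta$
\begin{equation}\label{lead}
z=c\,\frac{R_n}{t}\,e^{i\theta}\big(\lambda_n\cos\chi-in\sin\chi+o(1)\big),\qquad n^2\le\lambda_n\le n .
\end{equation}
This curve has winding number $m-k$. Hence $k=m-1$.

Suppose next that $c_k=0$ for all $k\ge1$. If $d\ne0$, then $\dot\Phi+i\Phi_\theta\to-id/m$, the winding number is $m$, and so $m=1$. If $d=0$, then $S\to-c_0$ by (\ref{legendre}), which contradicts Lemma \ref{L2}(b).
\end{proof}

The shift $\theta\to\theta+2\pi$ multiplies $c_k$ by $e^{2\pi ik/m}$. For $m\ge2$ we remove this freedom by requiring $0\le\arg c_{m-1}<2\pi/m$. A \emph{principal part} of \emph{order} $m$ is a collection
\[
(d;c_1,\dots,c_{m-1})\in\mathbb R\times\C^{m-1}
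\]
which satisfies (\ref{adm}) and this normalization. Lemma \ref{L4} assigns one to each dislocation. For $m\ge2$ we keep the notation
\[
n=1-\tfrac1m,\qquad c_{m-1}=ce^{i\beta},\qquad\chi=n\theta+\beta,\qquad\psi=(m-1)\arg z+m\beta .
\]

\begin{lemma}\label{L5}
Every solution $\Phi$ of {\rm(\ref{hodo})} of the form {\rm(\ref{expansion})--(\ref{adm})} defines through {\rm(\ref{legendre})} a solution $S$ with a dislocation at the origin. Let $z\to0$ along a ray. If $m=1$, then $S$ stays bounded. If $m\ge2$, then
\begin{equation}\label{rays}
S\to-\infty\ \text{ if }\cos\psi>0,\qquad S\to+\infty\ \text{ if }\cos\psi<0,
\end{equation}
and $\chi\to\psi$ if $\psi$ is a multiple of $\pi/2$.
\end{lemma}

\begin{proof}
We use (\ref{lead}) if $m\ge2$, and $z=t^{-1}e^{i\theta}(-id+o(1))$ if $m=1$. In both cases $\nabla_q\Phi\to0$ as $t\to\infty$. There is also a $T$ such that for $t\ge T$ the curves $\theta\mapsto\nabla_q\Phi$ avoid the origin and wind once around it.

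Let $0<|z|<\min_{t=T}|\nabla_q\Phi|$. The curve $t=T$ winds once around $z$, while the curves with very large $t$ do not wind around it. By (F2) and the argument principle, $\nabla_q\Phi=z$ has exactly one solution with $t>T$, and the Hessian is nonsingular there. Thus (\ref{legendre}) defines a smooth phase in a punctured disk. It solves (\ref{nondiv}), its flux vanishes by (\ref{flux}), and $t\to\infty$ as $z\to0$.

If $m=1$, then $\theta-\arg z$ and $S-d\,\theta$ are bounded, so $S$ is bounded along rays. Let $m\ge2$. Denote by $\alpha_\lambda(\chi)$ the continuous argument of $\lambda\cos\chi+in\sin\chi$ with $\alpha_\lambda(0)=0$. For the matching branch of $\arg z$, formula (\ref{lead}) gives
\[
\psi=h_{\lambda_n}(\chi)+o(1),\qquad h_\lambda(\chi)=m\chi-(m-1)\alpha_\lambda(\chi).
\]
The function $h_\lambda$ fixes every multiple of $\pi/2$. For $n^2\le\lambda\le n$ and $\sin\chi\neq0$,
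\[
h_\lambda'=m\Big(1-\frac{n^2\lambda}{\lambda^2\cos^2\chi+n^2\sin^2\chi}\Big)>0 .
\]
So the $h_\lambda$ form a compact family of increasing homeomorphisms, and $\chi=h_{\lambda_n}^{-1}(\psi)+o(1)$. This proves the last claim. It also shows that, if $\cos\psi\ne0$, then $\cos\chi$ eventually has the sign of $\cos\psi$ and stays away from zero. Along the ray, (\ref{legendre}) gives
\[
S=-cR_n\big((1-\lambda_n)\cos\chi+o(1)\big),
\]
and (\ref{rays}) follows.
\end{proof}

The principal part was defined in the hodograph plane. The next lemma shows what it means in the physical plane.

\begin{lemma}\label{L6}
Let $S$ and $\tilde S$ have dislocations at the origin. If their principal parts coincide, then $\tilde S-S$ has a finite limit there. If $\tilde S-S$ is single-valued and bounded near the origin, then their orders and principal parts coincide.
\end{lemma}

\begin{proof}
Under either hypothesis $d=\tilde d$ and $m=\tilde m$, and also $\beta=\tilde\beta$ if $m\ge2$. For the second hypothesis this follows from Lemma \ref{L5}: the behavior along rays is unchanged by a bounded term, and it determines $m$ and $m\beta\bmod2\pi$.

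Hence all the functions $\Phi^s=(1-s)\Phi+s\tilde\Phi$, $0\le s\le1$, satisfy (\ref{expansion})--(\ref{adm}), and the proof of Lemma \ref{L5} applies to them uniformly in $s$. Let $(t^s,\theta^s)$ be the hodograph point of a given small $z$. It is smooth in $s$ by the implicit function theorem, and $t^s\to\infty$ uniformly as $z\to0$. Since $q\cdot z-\Phi^s(q)$ is stationary at this point,
\begin{equation}\label{interp}
\tilde S(z)-S(z)=-\int_0^1(\tilde\Phi-\Phi)(t^s,\theta^s)\,ds .
\end{equation}
If the principal parts coincide, the integrand tends to $\tilde c_0-c_0$. This proves the first claim.

Otherwise let $k\ge1$ be the largest index with $b=\tilde c_k-c_k\ne0$. Then
\[
\tilde\Phi-\Phi=R_{k/m}(t)\big(\re(be^{ik\theta/m})+o(1)\big).
\]
On the ray $\psi=l\pi/2$, where $l=0$ or $1$, we have $\theta^s\to\theta_l=(l\pi/2-\beta)/n$ uniformly in $s$. The angles $k\theta_0/m$ and $k\theta_1/m$ differ by $\frac{k\pi}{2(m-1)}\in(0,\pi/2]$. So $\re(be^{ik\theta_l/m})\ne0$ for at least one $l$. On that ray (\ref{interp}) is unbounded, which proves the second claim.
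\end{proof}

\section{Self-guided beams.}

\subsection{Existence and uniqueness.}

\begin{theorem}\label{T1}
Let $u$ be any elliptic law.

{\rm(a)} Suppose that $u$ is unbounded. Choose distinct points $z_1,\dots,z_N$, integers $m_j\ge1$, and a principal part of order $m_j$ at each $z_j$. There is exactly one self-guided beam with these dislocations and no others, and every self-guided beam arises in this way. If $u_0>0$, its intensity vanishes outside a disk.

{\rm(b)} Suppose that $u$ is bounded and $Z$ is finite. Every solution on $\C\setminus Z$ which satisfies {\rm(\ref{decay})} has $I\equiv0$, whatever its behavior at $Z$.
\end{theorem}

\begin{proof}
In case (b) the gradient is bounded. So all charges vanish, and $S$ extends to a Lipschitz function on $\C$. Lemma \ref{L2}(a) with $\tilde S=0$ gives $I\equiv0$.

In case (a), every beam has principal parts by Lemma \ref{L4}. They determine it by Lemmas \ref{L6} and \ref{L2}(a). The last assertion follows from (\ref{decay}), since $I(t)=0$ for $t\le t_0$. It remains to prove existence, and we may assume $N\ge1$. The construction begins like the classical one for harmonic functions with given singularities \cite{AS}.

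\medskip\noindent\emph{Step 1. Approximate problems.}
Let $S_j$ be the solution near $z_j$ given by Lemma \ref{L5} for the chosen principal part and $E=0$. Take disjoint small disks $U_j$ around the $z_j$ in which $|\nabla S_j|>t_0+1$. Let $U_\infty$ be the exterior of a large disk centered at the origin. Let $K$ be the compact complement of all these open sets, and put $D=\sum d_j$.

Add suitably cut off single-valued functions to $\sum d_j\arg(z-z_j)$. This gives a smooth phase $S^0$ on $\C\setminus Z$ which, up to constants, equals $S_j$ in $U_j$ and $D\arg z$ in $U_\infty$. The helicoid $D\arg z$ solves (\ref{eq}) with zero flux for every law.

For large $T$, choose a smooth, positive, nondecreasing function $I_T$ which equals $I$ on $[t_0+1/T,T]$ and is constant near $0$ and near $\infty$. Then $I_T\to I$ locally uniformly. Let $A_T=\nabla F_T$ and $\E_T$ correspond to $I_T$.

The curves $\Gamma_j=\{|\nabla S_j|=T\}$ are smooth Jordan curves which shrink to $z_j$ as $T\to\infty$. Let $\Omega_T$ be the part of $B_T$ outside them. Let $H_T$ be the space of functions in $H^1(\Omega_T)$ which are constant on each boundary component.

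The function $F_T$ is uniformly convex with bounded Hessian. Hence $\int_{\Omega_T}F_T(\nabla S^0+\nabla v)$ has a minimizer $v^T\in H_T$, and $S^T=S^0+v^T$ is smooth up to the boundary \cite{LU}. It satisfies
\begin{equation}\label{EL}
\int_{\Omega_T}A_T(\nabla S^T)\cdot\nabla\eta=0,\qquad\eta\in H_T .
\end{equation}
Outside $K$, the field $A_T(\nabla S^0)$ is divergence-free in $\Omega_T$ and has zero flux through each boundary component. So $S^0$ also satisfies (\ref{EL}) for those $\eta\in H_T$ which vanish on $K$.

\medskip\noindent\emph{Step 2. A uniform bound.}
From now on constants do not depend on $T$. Fix a smooth connected neighborhood $G\Subset\C\setminus Z$ of $K$, and a cutoff $\zeta\in C_c^\infty(G)$ equal to $1$ on $K$. Normalize $v^T$ to have zero mean on $G$. Test $S^T$ with $v^T$, and $S^0$ with $(1-\zeta)v^T$. By Poincar\'e's inequality,
\[
\int_{\Omega_T}\E_T(\nabla S^T,\nabla S^0)=-\int_GA_T(\nabla S^0)\cdot\nabla(\zeta v^T)\le C\|\nabla v^T\|_{L^2(G)} .
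\]
By (\ref{mono}), the integrand on the left is nonnegative, and on $G$ it is at least $C^{-1}|\nabla v^T|^2-C$. So $v^T$ is bounded in $H^1(G)$.

By Fubini's theorem and the one-dimensional Sobolev inequality, each point of $K$ is the center of a disk in $G$ on whose boundary $|v^T|\le C$. The maximum principle for a branch of $S^T$ gives $|v^T|\le C_1$ on $K$. The functions $(\pm v^T-C_1)_+$ can now be used to test both $S^T$ and $S^0$. By (\ref{mono}) they vanish. Thus
\begin{equation}\label{sup}
|S^T-S^0|\le C_1\quad\text{in }\Omega_T .
\end{equation}

\medskip\noindent\emph{Step 3. Passage to the limit.}
By (\ref{sup}) and Lemma \ref{L1}, the gradients $\nabla S^T$ are locally uniformly bounded in $\C\setminus Z$. The same lemma, on disks of radius $|z|/2$, gives $|\nabla S^T|\le C/|z|$ for large $|z|\le T/2$. Along a subsequence, $S^T$ converges locally uniformly to a phase $S$ which satisfies (\ref{decay}) and $|S-S^0|\le C_1$.

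Test (\ref{EL}) with $\eta(S^T-S)$, where $0\le\eta\in C_c^\infty(\C\setminus Z)$. The gradients converge weakly and $A_T\to A$ locally uniformly, so $\int\eta\,\E(\nabla S^T,\nabla S)\to0$. Along a further subsequence, $\E(\nabla S^T,\nabla S)\to0$ almost everywhere. By (\ref{mono}), at almost every point each limit value $q$ of $\nabla S^T$ either equals $\nabla S$ or has $I(|q|)=I(|\nabla S|)=0$. Hence
\begin{equation}\label{conv}
I(|\nabla S^T|)\to I(|\nabla S|),\qquad A_T(\nabla S^T)\to A(\nabla S)\qquad\text{a.e.}
\end{equation}
Every test function for (\ref{weak}) belongs to $H_T$ when $T$ is large. So $S$ is a solution. We must still show that each $z_j$ is a dislocation and not an essential singularity.

\medskip\noindent\emph{Step 4. The gradients have bounded valence.}
There are $a,r_0>0$ such that
\begin{equation}\label{big}
\max_{|z-z_j|=r}|\nabla S^T|\ge a/r
\end{equation}
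whenever $r\le r_0$ and the circle lies in $\Omega_T$. For $m_j=1$ this follows from $d_j\ne0$. For $m_j\ge2$ it follows from (\ref{rays}) and (\ref{sup}). Together with the local gradient bound, this shows that $S^T$ is not affine for large $T$, so (F2) applies.

We count critical points through boundary data, as in \cite{Al}. Fix $q\notin\nabla S^T(\partial\Omega_T)$; this excludes a null set. Parametrize $\Gamma_j$ by the hodograph angle $\theta$ of $S_j$. Since $S^T-S_j$ is constant on $\Gamma_j$,
\[
\frac{d}{d\theta}(S^T-q\cdot z)=(Te^{i\theta}-q)\cdot z_\theta .
\]
We took $E=0$, so this is a trigonometric polynomial in $\theta/m_j$ of degree at most $2m_j-1$. It vanishes identically for at most one $q$. For all other $q$ it has at most $4m_j-2$ zeros.

Each turn of $\nabla S^T-q$ relative to the tangent of $\Gamma_j$ requires two such zeros. So the winding number of $\nabla S^T-q$ along $\Gamma_j$ is at most $2m_j$ in absolute value. On $|z|=T$ the same argument gives the bound $2$. By the argument principle, almost every $q$ has at most
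\[
M=2+2\sum m_j
\]
preimages under $\nabla S^T$. Since the map is open, this holds for every $q$. Write $t^T=|\nabla S^T|$. Then (\ref{det}) and the area formula give, for every $L>0$,
\begin{equation}\label{area}
\int_{\{t^T<L+1\}}|\nabla t^T|^2\le\pi M(L+1)^2 .
\end{equation}

\medskip\noindent\emph{Step 5. The dislocations survive in the limit.}
Each $\nabla S^T$ has at most $M$ zeros. Along a subsequence they converge in the Riemann sphere to a finite set. Fix $L>t_0$. Decrease $r_0$ so that $a/r_0>L+1$ and no point of this finite set lies in $0<|z-z_j|\le r_0$.

Call a radius $r\le r_0$ \emph{bad} if the circle $|z-z_j|=r$ lies in $\Omega_T$ and contains a point where $t^T\le L$. By (\ref{big}), $t^T$ crosses the interval $[L,L+1]$ on such a circle. So the integral of $|\nabla t^T|^2$ over the part of the circle where $t^T<L+1$ is at least $1/(2\pi r)$. By (\ref{area}),
\[
\int_{\rm bad}\frac{dr}{r}<\ell:=2\pi^2M(L+1)^2+1 .
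\]
Let $r<e^{-\ell}r_0$. For large $T$, the ring $e^{-\ell}r\le|z-z_j|\le e^{\ell}r$ lies in $\Omega_T$ and contains no zero of $\nabla S^T$. Each of the intervals $(e^{-\ell}r,r)$ and $(r,e^\ell r)$ contains a radius that is not bad. The modulus of an open map has no nonzero local minimum. Therefore $t^T>L$ between these two circles, and in particular on $|z-z_j|=r$.

By (\ref{conv}), $|\nabla S|\ge L$ for $0<|z-z_j|<e^{-\ell}r_0$. As $L$ is arbitrary, $z_j$ is a dislocation. Since $S-S_j$ is bounded, Lemma \ref{L6} shows that its order and principal part are the prescribed ones.
\end{proof}

\subsection{The condition at infinity.}

Suppose that we require only $\nabla S\to0$ in place of (\ref{decay}). If $u_0>0$, the intensity still vanishes near infinity. The right side of (\ref{ident}) in the proof of Lemma \ref{L2}(a) is then zero for large $r$, and Theorem \ref{T1} holds unchanged. For $u_0=0$ we have the following result. Its hypothesis holds for Kerr-type laws, for the logarithmic law, and whenever $u$ is $C^1$ at zero with $u'(0)>0$.

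\begin{theorem}\label{T2}
Let $u_0=0$, and let $\kappa$ be bounded near $t=0$. A solution on $\C\setminus Z$ whose intensity tends to zero at infinity satisfies {\rm(\ref{decay})}.
\end{theorem}

\begin{proof}
Only small $t$ matters. So we may assume that $u_\infty=\infty$ and $\kappa\le\kappa_0$ everywhere.

The map $\overline{\nabla S}$ is quasiregular near infinity, by the regularization argument of \cite{BI,Ma88}. Indeed, on a disk solve the Dirichlet problem with data $S$ for the law $I(\sqrt{t^2+\epsilon^2})$, made constant for large $t$ so that still $1\le\kappa\le\kappa_0$. By (\ref{nondiv}) the solutions obey $|D^2S^\epsilon|^2\le-(1+\kappa_0)\det D^2S^\epsilon$. Their gradients are locally bounded by Lemma \ref{L1}. Testing with $S^\epsilon-S$ and using (\ref{mono}) shows that they converge to $\nabla S$, and quasiregularity passes to the limit.

Thus $\overline{\nabla S}=h\circ g$ near infinity, where $g$ is quasiconformal and fixes $\infty$, and $h$ is holomorphic with $h(\infty)=0$ \cite{AIM}. If $h\equiv0$, we are done. Otherwise let $m$ be the order of this zero. Then $\Phi$ is defined for small $t$, and the curves $\theta\mapsto z(t,\theta)$, $0\le\theta\le2\pi m$, have winding number $1$. H\"older continuity of $g$ gives $|z|\le Ct^{-L}$ for some $L$.

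Let $t_1\to0$ in $R_n/R_n(1)$, along one subsequence for all $n\in\frac1m\mathbb N$. We obtain solutions $\hat R_n$ for which Lemma \ref{L3}(a) holds at all $t>0$. Next, $\mu=P_n/Q_n$ satisfies
\[
\dot\mu=\mu^2-(\kappa-1)\mu-\kappa n^2 .
\]
The right side is negative for $0\le\mu<n$ and positive for $\mu>\kappa_0(n+1)$. So $\mu$ stays between two positive constants as $t\to0$. The Wronskian $I\hat R_nQ_n(\lambda_n+\mu)$ is constant, whence
\[
P_n\asymp Q_n\asymp1/(I\hat R_n).
\]
By Lemma \ref{L3}, as $t\to0$ we have $Q_n\ge C_n^{-1}t^{-n}$, and $Q_{n'}/Q_n\to0$ for $n'<n$.

Expand $\Phi$ as in Lemma \ref{L4}, now in the basis $\hat R_n,Q_n$. It contains a term linear in $\theta$, and the mean of the periodic part is constant because the total flux vanishes. The bound $|z|\le Ct^{-L}$ allows only finitely many terms with $Q_n$. All the other terms together give a bounded contribution to $\dot\Phi+i\Phi_\theta$. Indeed, the $\hat R_n$ are increasing, $\lambda_n\le n+n^2$, and at a fixed $t$ the Fourier coefficients decrease rapidly.

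Suppose that some $Q_n$ occurs, and let $bQ_n\cos\chi$, with $b>0$ and $\chi=n\theta+\mathrm{const}$, be the term with the largest $n$. Then
\[
\dot\Phi+i\Phi_\theta=-bQ_n\big(\mu\cos\chi+in\sin\chi+o(1)\big).
\]
By (\ref{legendre}) the winding number of $z$ is $m+mn>1$, a contradiction. Hence $t|z|=|\dot\Phi+i\Phi_\theta|$ is bounded.
\end{proof}

\subsection{Examples.}

By Theorem \ref{T1}, the beams with given positions and orders of dislocations depend on exactly $\sum(2m_j-1)$ real parameters. The case $N=1$, $m_1=1$ is the helicoid $S=d\arg(z-z_1)$. For $u_0>0$ it lights the disk $|z-z_1|<|d|/t_0$.

For the Kerr-type law $\kappa=1+2/\gamma$ is constant. Let $m\ge2$, and let $\lambda$ be the positive root of $\lambda^2+(\kappa-1)\lambda=\kappa(1-1/m)^2$. Near a dislocation of order $m$, formula (\ref{lead}) gives
\[
|\nabla S|\asymp|z-z_j|^{-1/(1-\lambda)} .
\]
These are the rates of the homogeneous solutions of \cite{Ar,KV}. Theorem \ref{T1} joins any number of such poles, with arbitrary lower order coefficients, into a unique global solution.

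For the logarithmic law $\kappa\to\infty$ as $t\to\infty$. Then (\ref{riccati}) gives $\lambda_n\to n^2$, and so
\[
|\nabla S|=|z-z_j|^{-m^2/(2m-1)+o(1)} .
\]

The law $u=I/(1+I)$ is elliptic and bounded. By Theorems \ref{T1}(b) and \ref{T2}, a solution with finitely many singular points and with $I\to0$ at infinity has $I\equiv0$. So ellipticity alone does not guarantee self-guiding.

\section{Concluding remarks.}

The existence claim of \cite{MK} becomes here a necessary and sufficient condition on the medium, together with a complete list of the beams with finitely many dislocations. Although the transverse equations are nonlinear, the dislocations obey no mutual constraint, and their principal parts serve as free coordinates on the set of beams.

Our results concern the leading order system (\ref{system}). Geometric optics loses its validity in the core of a dislocation, where diffraction has to be restored. For unbounded laws we have not treated essential singularities, at which $|\nabla S|$ has no limit. Nor have we studied the slow evolution of these beams under the nonlocal perturbations of \cite{MK}.

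\end{document}
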